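\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}_{g+1}}

\begin{document}
\title{A short construction of the self-shrinking doubled plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ketover's theorem that for every $g\geq 1$ there is a self-shrinker in $\R^3$ with genus $g$, prismatic symmetry and entropy below $2$, and that these surfaces tend to a doubled plane as $g\to\infty$. The self-shrinkers appear at the first singular time of smooth mean curvature flows. The new ingredient is an explicit one-parameter family of initial surfaces whose Gaussian areas can be bounded by hand. The proof needs no min-max theory, no numerical computation and no multiplicity one theorem, and it gives two conical ends in every genus.
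\end{abstract}
\maketitle

\section{Introduction}

A \emph{self-shrinker} is a properly embedded surface $\Sigma\subset\R^3$ whose mean curvature vector satisfies $\mathbf{H}=-X^\perp/2$, so that $\sqrt{-t}\,\Sigma$ is a mean curvature flow for $t<0$. For $y\in\R^3$ and $\tau>0$ set
\begin{equation}
F_{y,\tau}(\Sigma)=\frac{1}{4\pi\tau}\int_\Sigma e^{-\frac{|X-y|^2}{4\tau}}\,d\mu,\qquad \lambda(\Sigma)=\sup_{y,\tau}F_{y,\tau}(\Sigma).
\end{equation}
Self-shrinkers are the critical points of the Gaussian area $F=F_{0,1}$, and $\lambda$ is the entropy of Colding-Minicozzi \cite{CM}. The basic examples are the plane, the sphere, the cylinder and Angenent's torus \cite{A}.

Computations of Chopp \cite{C} and Angenent-Chopp-Ilmanen \cite{ACI} suggested that there are also self-shrinkers made of two nearly flat sheets joined by a ring of necks. Ketover \cite{K} proved the following theorem, and used it to produce smooth surfaces whose level set flow fattens. We write points of $\R^3$ as $X=(x,z)$, with $x$ in the plane $H=\{z=0\}$, and put $C_r=\{x\in H : |x|=r\}$. A surface $\Sigma$ is \emph{asymptotically conical} if $\rho\Sigma$ converges to a regular cone as $\rho\to0^+$, smoothly away from the origin. The \emph{link} is the intersection of this cone with $\mathbb{S}^2$.

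\begin{thm}[Self-shrinking doubled plane \cite{K}]\label{main}
For every integer $g\geq1$ there is an embedded self-shrinker $\Sigma_g\subset\R^3$ with the following properties.
\begin{enumerate}[(a)]
\item $\lambda(\Sigma_g)<2$, and $\lambda(\Sigma_g)\to2$ as $g\to\infty$.
\item The prismatic group $\mathbb{D}_{g+1}\times\mathbb{Z}_2$ preserves $\Sigma_g$.
\item The genus of $\Sigma_g$ is $g$.
\item As $g\to\infty$, the varifolds $\Sigma_g$ converge to $2H$.
\item $\Sigma_g$ has exactly two ends, one in $\{z>0\}$ and one in $\{z<0\}$. They are asymptotically conical graphs over $H$, and their links converge in $C^0$ to $\mathbb{S}^2\cap H$ as $g\to\infty$.
\item Every sequence $g\to\infty$ has a subsequence and a radius $0<r<\infty$ such that, over each compact subset of $H\setminus C_r$, the surface $\Sigma_g$ is eventually a union of two graphs, both converging smoothly to that set.
\end{enumerate}
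\end{thm}

\begin{rmk}
In \cite{K} the description of the ends in (e) is obtained for large $g$. Here it holds for all $g\geq 1$.
\end{rmk}

The proof in \cite{K} is a two-parameter equivariant min-max construction. It uses a sweepout whose area bound is partly checked numerically, a Lusternick-Schnirelman argument, index bounds and a classification of equivariant neckpinches.

Independently, Ilmanen-White \cite{IW} found self-shrinkers with two ends that converge to $2H$, as singularities of flows of closed surfaces. Their proof relies on the multiplicity one theorem of Bamler-Kleiner \cite{BK} and on the Hopf lemma for singular flows of \cite{CHHW}, and their theorem does not include the bound $\lambda<2$. Hoffman-Mart\'in-White \cite{HMW} gave a related construction that flows through singularities, again using \cite{BK}. For large genus there is also a gluing construction of Shao-Zou \cite{SZ}.

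\subsection{Sketch}
Our overall scheme is that of Ilmanen-White, which goes back to \cite{C} and \cite{WICM}. One flows the boundary of a solid with $g+1$ symmetric holes. Small holes close up and large holes run into each other. For some intermediate size all the holes must collapse to the origin together. The two sign conditions in Proposition \ref{family}(ii) also come from \cite{IW}. The use of an entropy bound to exclude multiplicity in such an interpolation appears, for genus one, in work of Chu-Sun \cite{CS}.

What is new is the choice of the solid. Its upper face is a horizontal plane, modified to a small power $|x-a_j|^\alpha$ near the center $a_j$ of each hole and to a paraboloid far away. The small power does the job of the catenoid estimate \cite{KMN} in \cite{K}, and the paraboloid does the job of the ``inversion'' there. Two inequalities for the Gaussian measure of a disk show that $F_{y,\tau}<2$ for all $y\in H$. This one estimate is used three times: it makes the blowups smooth with multiplicity one, it gives $\lambda(\Sigma_g)<2$, and it identifies the limit of $\Sigma_g$ through the equality case of the monotonicity formula. No flow is continued past its first singular time.

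Section \ref{prelim} collects the standard facts that we use. Section \ref{areas} contains the area estimate, and Section \ref{initial} builds the initial surfaces. We find $\Sigma_g$ in Section \ref{existence}, determine its genus and ends in Section \ref{ends}, and let $g\to\infty$ in Section \ref{limit}.

\section{$\PP$-equivariant mean curvature flow}\label{prelim}

\subsection{Prismatic symmetry}
Throughout, $n=g+1\geq2$ and $\theta$ is the polar angle of $x$. The vertical planes through the origin at the angles $\theta=j\pi/n$ are called \emph{mirrors}. Reflections in the mirrors and in $H$ generate $\PP=\mathbb{D}_{g+1}\times\mathbb{Z}_2$. We use the open convex sectors and the open wedge
\[
S_j=\{x\neq0,\ |\theta-2\pi j/n|<\pi/n\}\subset H,\qquad W=\{x\neq 0,\ 0<\theta<\pi/n\}\subset\R^3,
\]
where $0\leq j<n$. The outer unit normal of a region is $\nu$, its vertical component is $\nu_z$, and $\partial_\theta$ is the rotation field about the $z$-axis.

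\subsection{Standard facts}
A closed embedded surface has a smooth flow $M(t)$ on a maximal interval $[0,T)$. The flow preserves symmetries, and on compact subintervals it depends continuously on $M(0)$. It has a \emph{singular point}, that is, a point $p$ such that the curvature is unbounded in every neighborhood of $(p,T)$. If $Y$ is a Killing field, then
\begin{equation}\label{killing}
(\partial_t-\Delta)\langle\nu,Y\rangle=|A|^2\langle\nu,Y\rangle .
\end{equation}

Disjoint flows stay disjoint if one of them is compact. Our barriers are round spheres, with radius $\sqrt{\rho^2-4t}$, and \emph{Angenent tori}, meaning dilated and rigidly moved copies of the torus of \cite{A}. An Angenent torus is an embedded torus of revolution that shrinks homothetically to its center in finite time. The plane through the center normal to the axis meets it in two circles, the smaller of which we call the \emph{inner circle}.

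We also use Allard's compactness and regularity theorems \cite{All}, and the following results.

\begin{enumerate}[(F1)]
\item \emph{Monotonicity and tangent flows} \cite{Hu,I,W97}. Along a smooth flow or Brakke flow of finite entropy, $F_{y,t_0-t}(M(t))$ is non-increasing for $t<t_0$. It is constant only if $\mathbf{H}=-(X-y)^\perp/(2(t_0-t))$ almost everywhere. Parabolic rescalings about $(p,T)$ subconverge to a flow $\sqrt{-t}\,V$, where $V$ is an $F$-stationary integral varifold with $F(V)\leq F_{p,T}(M(0))$.
\item \emph{Local regularity} \cite{W05}. There is $\varepsilon_0\in(0,1)$ such that $F(V)\geq1+\varepsilon_0$ whenever $p$ is singular. If $V$ is smooth with multiplicity one, then the rescalings converge smoothly.
\item \emph{Interior estimates} \cite[Section 3]{EH}. Suppose that near $(p,T)$ a smooth properly embedded flow, defined for $t<T$, consists of graphs of uniformly bounded slope over subsets of a fixed plane. Then each $|\nabla^mA|$ is bounded near $(p,T)$.
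\item \emph{Genus zero} \cite{B}. A self-shrinker of genus zero is a plane, a round sphere or a round cylinder.
\item \emph{Parity} \cite[Theorems 3.3 and 4.2]{W09}. Having no boundary mod $2$ is preserved under limits of integral Brakke flows, and under limits of integral varifolds with locally bounded first variation.
\item \emph{Cones} \cite{AA}. The link of a stationary integral $2$-dimensional cone is a finite network of geodesic arcs.
\end{enumerate}

\subsection{Two consequences}
Call a nonzero $F$-stationary integral varifold a \emph{weak shrinker} if it has finite entropy and no boundary mod $2$. By (F5), the varifolds in (F1) at singular points are weak shrinkers. So are limits of self-shrinkers with bounded entropy. The next lemma is well known (compare \cite[Lemma 7.10]{CM}). We write $\Theta$ for the density.

\begin{lemma}\label{weak}
Let $V$ be a weak shrinker.
\begin{enumerate}[(i)]
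\item $\Theta(V,p)\leq\lambda(V)=F(V)$ for all $p$. If $\Theta(V,p)=F(V)$ for some $p$, then $V$ is a stationary cone.
\item If $F(V)\leq2$ and $\Theta(V,\cdot)<2$ everywhere, then $V$ is a connected smooth self-shrinker of multiplicity one.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $\tau\geq 0$, the quantity $F_{p,\tau-1-t}(\sqrt{-t}\,V)$ is non-increasing in $t<-1$ and tends to $F(V)$ as $t\to-\infty$. As $t\to-1$ it tends to $F_{p,\tau}(V)$ if $\tau>0$, and to $\Theta(V,p)$ if $\tau=0$. This proves the first claim. If $\Theta(V,p)=F(V)$, the quantity with $\tau=0$ is constant. Comparing the equality case of (F1) with $\mathbf{H}=-X^\perp/2$ gives $X^\perp=\sqrt{-t}\,p^\perp$ on $V$ for almost every $t<-1$. Hence $X^\perp=0$ and $\mathbf{H}=0$.

(ii) Consider the link of a tangent cone of $V$. The number of arcs at a vertex, counted with multiplicity, is less than $4$ by the density bound and is even by (F5). So the link is a single great circle, and $V$ is smooth with multiplicity one by Allard's theorem. By (i), each component has $F\geq1$, with equality only for a plane through the origin. Two such planes intersect, so $V$ is connected.
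\end{proof}

The second lemma is a form of the local gradient estimate of \cite{EH}.

\begin{lemma}\label{local}
Let $N(t)$, for $t<T$ close to $T$, be a smooth flow of boundaries of regions in a neighborhood of a point $p$.
\begin{enumerate}[(i)]
\item If $w>0$ and $(\partial_t-\Delta)w\geq0$, then $w$ has a positive lower bound near $(p,T)$.
\item If $\langle\nu,Y\rangle>0$ for a Killing field $Y$, then each $|\nabla^mA|$ is bounded near $(p,T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\rho$ small and $t_0<T$ with $4(T-t_0)\leq\rho^2/2$. The function $\phi=\rho^2-|X-p|^2-4(t-t_0)$ satisfies $(\partial_t-\Delta)\phi=0$, and $\phi\leq0$ on $\partial B_\rho(p)$ for $t\geq t_0$. Choose $c>0$ with $w\geq c\phi$ on $N(t_0)\cap\overline{B}_\rho(p)$. By the maximum principle this persists, so $w\geq c\rho^2/4$ in $B_{\rho/2}(p)$. This proves (i). By \eqref{killing}, (i) applies to $w=\langle\nu,Y\rangle$. Hence $\langle\nu,Y(p)\rangle$ has a positive lower bound in a smaller ball, and (F3) gives (ii).
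\end{proof}

\section{Gaussian area estimates}\label{areas}

In this section we fix $y\in H$ and $\tau>0$, put $k=1/(4\tau)$, and write $|N|=F_{y,\tau}(N)$. Given a center $a\in H$, let
\[
v(\rho)=\frac{k}{\pi}\int_{|x-a|<\rho}e^{-k|x-y|^2}\,dx,\qquad \Psi(\rho,z)=e^{-kz^2}(1-v(\rho)).
\]
Thus $\Psi(\rho,z)$ is the Gaussian area of the horizontal plane at height $z$ with the disk $|x-a|<\rho$ removed.

\begin{lemma}[Gaussian measure of disks]\label{disks}
We have
\begin{equation}\label{twoineq}
v'\leq2k\rho(1-v)\qquad\text{and}\qquad (v')^2\leq4kv(1-v).
\end{equation}
In particular $1-v(\rho)\geq e^{-k\rho^2}$.
\end{lemma}

\begin{proof}
We use the classical Poisson representation of $v$ (see \cite{J}). Let $\xi$ and $\eta$ be independent Poisson variables with means $\sigma=k\rho^2$ and $\mu=k|y-a|^2$. Expanding the exponential in a power series gives
\[
v'=\frac{k\rho}{\pi}e^{-\sigma-\mu}\int_0^{2\pi}e^{2\sqrt{\sigma\mu}\cos\varphi}\,d\varphi
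=2k\rho\, e^{-\sigma-\mu}\sum_{j\geq0}\frac{\sigma^j\mu^j}{j!^2}=2k\rho\Pr(\xi=\eta).
\]
Since $\frac{d}{d\sigma}\Pr(\xi>j)=\Pr(\xi=j)$, it follows that $v=\Pr(\xi>\eta)$. The first inequality now reads $\Pr(\xi=\eta)\leq\Pr(\xi\leq\eta)$, and integrating it gives the last assertion.

Next, $\mathbb{E}(\xi\mathbf{1}_{\xi>\eta})=\sigma\Pr(\xi+1>\eta)$. So $\xi$ and $\mathbf{1}_{\xi>\eta}$ have covariance $\sigma\Pr(\xi=\eta)$, while their variances are $\sigma$ and $v(1-v)$. The second inequality is Cauchy-Schwarz.
\end{proof}

\begin{lemma}[Gaussian areas of cylinders and power graphs]\label{pieces}
Write $\rho=|x-a|$.
\begin{enumerate}[(i)]
\item The cylinder $\{\rho=s,\ 0\leq z\leq b\}$ has Gaussian area at most $1-\Psi(s,b)$.
\item Let $c>0$, $0<\alpha\leq2$ and $z_i=c\rho_i^\alpha$. The graph $\{z=c\rho^\alpha,\ \rho_1\leq\rho\leq\rho_2\}$ has Gaussian area at most
\[
\Psi(\rho_1,z_1)-\Psi(\rho_2,z_2)-\Big(1-\frac\alpha2\Big)e^{-k\rho_2^2}\big(e^{-kz_1^2}-e^{-kz_2^2}\big).
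\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Evaluate $v$ and $v'$ at $s$. The area minus $1-\Psi(s,b)$ equals
\begin{align*}
\int_0^be^{-kz^2}\big(v'-2kz(1-v)\big)\,dz-v&\leq\int_0^\infty\big(v'-2kz(1-v)\big)_+\,dz-v\\
&=\frac{(v')^2}{4k(1-v)}-v\leq0 .
\end{align*}

(ii) The area is $\int e^{-kz^2}v'\sqrt{1+(z')^2}\,d\rho$. By \eqref{twoineq} and $\rho z'=\alpha z$,
\[
v'\sqrt{1+(z')^2}\leq v'+\tfrac12v'(z')^2\leq v'+\alpha kzz'(1-v).
\]
So the integrand is at most
\[
-\frac{d}{d\rho}\Psi(\rho,z(\rho))-\Big(1-\frac\alpha2\Big)(1-v)\,2kzz'e^{-kz^2}.
\]
Now use $1-v\geq e^{-k\rho_2^2}$ and integrate.
\end{proof}

We fix the constants
\begin{equation}\label{constants}
L=2n,\qquad\alpha=\frac1{4n},\qquad h=\frac1{10}\Big(\frac{\alpha}{40}\Big)^{1/\alpha},\qquad R=3L+\frac{8L^2}{h}+1 .
\end{equation}
Let $a_j\in S_j$ be the point with $|a_j|=L$ and $\theta=2\pi j/n$. Its distance from $\partial S_j$ is $L\sin(\pi/n)\geq4$. Let $d(x)=\min_j|x-a_j|$, and for $0<s\leq10h$ define
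\begin{gather*}
u_0(x)=h\,\min(1,d(x))^\alpha\,\max(1,|x|/R)^2,\\
Q_s=\{(x,z) : d(x)\geq s,\ |z|\leq u_0(x)\}.
\end{gather*}
The solid $Q_s$ has $n$ holes of radius $s$.

\begin{prop}[Gaussian area below $2$]\label{below}
For all $y\in H$, $\tau>0$ and $0<s\leq10h$,
\[
F_{y,\tau}(\partial Q_s)\leq2-2\alpha kh^2e^{-2k}.
\]
\end{prop}

\begin{proof}
By symmetry we may assume $y\in\overline{S}_0$. Put $b=hs^\alpha\leq\alpha h/40$. The upper half of $\partial Q_s$ is obtained from the plane $\{z=h\}$ by $n+1$ replacements in disjoint regions. Each disk $|x-a_j|\leq1$ is replaced by a \emph{neck}, consisting of a cylinder of radius $s$ and height $b$ and the graph of $h|x-a_j|^\alpha$ over $s\leq|x-a_j|\leq1$. The region $|x|\geq R$ is replaced by a paraboloid.

First insert the neck at $a_0$. Add the two bounds of Lemma \ref{pieces} to the area $\Psi(1,h)$ of the rest of the plane. The resulting surface has Gaussian area at most
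\[
1-\tfrac12e^{-k}\big(e^{-kb^2}-e^{-kh^2}\big)\leq1-\tfrac12e^{-k}\,k(h^2-b^2)e^{-kh^2}\leq1-\tfrac14kh^2e^{-2k}.
\]

Next insert a neck at $a_j$ with $j\neq0$. On this neck $|x-y|\geq3$. For any function $f$ with $0\leq f\leq h$ we have
\[
e^{-kf^2}\sqrt{1+|Df|^2}-e^{-kh^2}\leq\tfrac12|Df|^2+k(h^2-f^2).
\]
For $f=h|x-a_j|^\alpha$ on the unit disk about $a_j$, one finds $\int|Df|^2=\pi\alpha h^2$ and $\int(h^2-f^2)\leq\pi\alpha h^2$. The cylinder has Euclidean area $2\pi sb\leq\pi\alpha h^2/2$. So this neck adds at most
\[
\frac k\pi e^{-9k}\cdot\pi\alpha h^2(1+k)\leq\alpha kh^2e^{-2k}.
\]

Finally, inserting the paraboloid does not increase the area, by Lemma \ref{pieces}(ii) with center $0$, exponent $2$ and $\rho_2\to\infty$. Since $\frac14-(n-1)\alpha=\alpha$, the upper half has Gaussian area at most $1-\alpha kh^2e^{-2k}$. The lower half has the same area because $y\in H$.
\end{proof}

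\section{Existence of $\PP$-equivariant initial surfaces}\label{initial}

In this section we turn the surfaces $\partial Q_s$ into smooth closed surfaces and record the properties of their flows.

\begin{prop}[Initial surfaces]\label{family}
There are $P>0$ and a smooth family $\{M_s\}_{s\in[s_0,10h]}$ of closed, connected, embedded, $\PP$-invariant surfaces, whose flows $M_s(t)=\partial K_s(t)$, $0\leq t<T_s$, have the following properties.
\begin{enumerate}[(i)]
\item $K_s(t)\cap H$ is obtained from a closed topological disk containing $\{|x|\leq2P\}$ by removing $n$ open topological disks $D_j(t)$, the \emph{holes}. We have $\overline{D}_j(t)\subset S_j$, and $\overline{D}_0(t)$ meets the ray $\theta=0$ in a segment.
\item For $t>0$ we have $\nu_z>0$ in $\{z>0\}$ and $\langle\nu,\partial_\theta\rangle<0$ in $W$.
\item Every singular point $p$ lies in $H$ and in a mirror, and satisfies $|p|<P$ and $F_{p,T_s}(M_s)<2$.
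\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: Two tori.} Since $u_0$ grows quadratically, a large Angenent torus $\mathcal{T}_*$ with center $0$ and vertical axis lies in $\{|x|>R,\ |z|<u_0(x)-1\}$. Let $T_*$ be its extinction time. Since $s^\alpha/s\to\infty$ as $s\to0$, we can also fix $0<s_0<10h$ and an Angenent torus $\mathcal{T}_0$, with center $a_0$ and vertical axis, such that
\[
\mathcal{T}_0\subset\{s_0<|x-a_0|<1,\ |z|<hs_0^\alpha/2\}.
\]

\emph{Step 2: Truncating and smoothing.} All bounds in this step are uniform in $y\in H$, $\tau\in(0,T_*]$ and $s\in[s_0,10h]$. The surfaces $\partial Q_s$ have bounded area ratios. In the slab $|z|<hs_0^\alpha$ they consist of disjoint vertical cylinders, so $F_{y,\tau}(\partial Q_s)\leq1+o(1)$ as $\tau\to0$. With Proposition \ref{below} this gives $\sup F_{y,\tau}(\partial Q_s)<2$. Also $F_{y,\tau}(\partial Q_s)\to0$ as $|y|\to\infty$, because $\operatorname{dist}(y,\partial Q_s)\to\infty$.

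The boundary of $Q_s\cap\{|x|\leq3P\}$ is contained in $\partial Q_s\cup Z$, where $Z$ is the cylinder $\{|x|=3P\}$. As $P\to\infty$ we have $F_{y,\tau}(Z)\leq1+o(1)$ for all $y$, and $F_{y,\tau}(Z)\to0$ for $|y|\leq2P$. So for large $P$ the truncated solid contains $\mathcal{T}_*$ in its interior, and its boundary satisfies
\begin{equation}\label{three}
\sup_{y\in H} F_{y,\tau}<2,\qquad\sup_{|y|\geq P}F_{y,\tau}<1+\varepsilon_0,\qquad\sup_{|y|=2P}F_{y,\tau}<1,
\end{equation}
the suprema being taken also over $\tau$ and $s$.

This boundary is smooth except along finitely many horizontal circles, near each of which it is a surface of revolution. Let $M_s$ be the result of rounding the corners of the profile curves, symmetrically and smoothly in $s$. The rounding involves arbitrarily little area and takes place in $|z|>hs_0^\alpha/2$, where the Gaussian kernels are uniformly bounded. So we may arrange that $M_s$ satisfies \eqref{three}. In $W$ the function $d=|x-a_0|$ increases with $\theta$. Thus $\langle\nu,\partial_\theta\rangle\leq0$ in $W$ and $\nu_z\geq0$ in $\{z>0\}$, both before and after rounding.

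\emph{Step 3: The flows.} The flow is an equivariant isotopy, so no point enters or leaves $H$ or a mirror. This gives (i), apart from the position of the outer curve. By the avoidance principle we have the following.
\begin{itemize}
\item[($*$)] Suppose that an Angenent torus with vertical axis and center in $H$ is disjoint from $M_s(t_0)$, and that its inner circle encloses a hole. Then the shrinking circle continues to enclose that hole. In particular $M_s(t)$ becomes singular no later than the torus disappears.
\end{itemize}
Applying ($*$) to $\mathcal{T}_*$ gives $T_s\leq T_*$. If $y\in M_s(t)$ with $t>0$, then $F_{y,t}(M_s)\geq1$ by (F1). So by \eqref{three} the outer curve never reaches $C_{2P}$, which completes (i).

The functions $\nu_z$ and $-\langle\nu,\partial_\theta\rangle$ solve \eqref{killing} on the connected surfaces $M_s(t)\cap\{z>0\}$ and $M_s(t)\cap W$ respectively. They vanish on the boundary by symmetry. Initially they are non-negative and not identically zero. The maximum principle gives (ii).

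By (ii), symmetry and Lemma \ref{local}, a singular point must lie in $H$ and in a mirror. The rest of (iii) follows from \eqref{three}, (F1) and (F2).
\end{proof}

Item (ii) has two geometric consequences for $t>0$. First, an upward vertical ray from $H$ can only exit $K_s(t)$. Hence $M_s(t)$ is a symmetric pair of graphs over $K_s(t)\cap H$, joined along the boundary curves. Second, a circular arc in $W$ with $\theta$ increasing can only enter $K_s(t)$. Hence
\begin{equation}\label{arcs}
\text{if $q\in D_0(t)$, the short arc of $C_{|q|}$ from $q$ to the ray $\theta=0$ lies in $\overline{D}_0(t)$.}
\end{equation}

We next show that the largest holes do not close. The barrier is a hyperboloid, in the spirit of \cite[Chapter 3]{E}.

\begin{lemma}\label{large}
For $s=10h$ and all $t<T_s$, the hole $D_0(t)$ contains the disk of radius $9h$ about $a_0$.
\end{lemma}

\begin{proof}
Put $\rho=|x-a_0|$, and consider the part of the flow with $\rho\leq2L$ and $t\leq L^2$. Let $\ell=8L^2/h$. By the choice of $R$, every ball of radius $\ell$ whose center satisfies $\rho\leq2L$ and $|z|\geq\ell+3h/2$ is disjoint from $M_s$. Up to time $L^2$ its radius decreases by at most $4L^2/\ell=h/2$. So $|z|\leq2h$ on the part of the flow under consideration.

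The function $f=\rho^2-4z^2-t$ exceeds $81h^2$ at $t=0$ and on $\rho=2L$. It satisfies $(\partial_t-\Delta)f=5-10\nu_z^2$. At a first point where $f=81h^2$ we would have $(\partial_t-\Delta)f\leq0$. But there $\nu$ is parallel to the ambient gradient of $f$ and $\rho\geq9h$, so
\[
\nu_z^2=\frac{16z^2}{\rho^2+16z^2}\leq\frac{64}{145}<\frac12 .
\]
Thus $f>81h^2$, and $D_0(t)$ contains the disk $\rho^2\leq81h^2+t$ for $t\leq L^2$. Since $D_0(t)$ never contains the origin, $T_s\leq L^2$.
\end{proof}

\section{Connectedness argument}\label{existence}

In this section we show that one of the flows $M_s(t)$ develops the singularity we want.

Let $p$ be a singular point of $M_s(t)$. By Proposition \ref{family}(iii), (F1), Lemma \ref{weak} and (F2), there are times $t_i\to T_s$ such that
\[
\widetilde M_i=(T_s-t_i)^{-1/2}(M_s(t_i)-p)
\]
converges smoothly, with multiplicity one, to a connected non-planar self-shrinker $\Sigma$ with $\lambda(\Sigma)<2$. We call $\Sigma$ a \emph{blowup}. The rescaled solids converge to a region $K$ bounded by $\Sigma$. The outer curve of $\widetilde M_i\cap H$ escapes to infinity, since $|p|<P$.

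The surface $\Sigma$ is symmetric about $H$, so it coincides with $H$ near any point where it is tangent to $H$. As it is connected and non-planar, it must be transverse to $H$. Hence the curves $\widetilde M_i\cap H$ converge smoothly to $\Sigma\cap H$.

\begin{prop}[Classification of blowups]\label{types}
After passing to a subsequence, one of the following holds.
\begin{enumerate}[(A)]
\item $p=0$, and $\Sigma\cap H$ consists of $n$ disjoint closed curves, the limits of the boundaries of the rescaled holes.
\item $p\in S_j$ for some $j$, $\Sigma$ is a vertical cylinder, and the rescaled curves $\partial D_j(t_i)$ converge to the circle $\Sigma\cap H$.
\item $K$ is a solid cylinder with axis in $H$. Any two points of $H\setminus K$ on opposite sides of $K$ lie in different rescaled holes for large $i$.
\end{enumerate}
\end{prop}

\begin{proof}
The blowup is not a sphere, since $M_s(t)$ is connected and has positive genus.

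\emph{Case 1: for some $j$, the rescaled holes $D_j(t_i)$ stay bounded along a subsequence.} If $p=0$, then by symmetry all the rescaled holes stay bounded, and we have (A). If $p\neq0$, then $D_j(t_i)$ shrinks to $p$. This hole is symmetric about the bisector of $S_j$, so $p$ lies on that bisector, and the other holes escape to infinity after rescaling. Over any large disk, $\widetilde M_i$ is therefore eventually an annulus. Thus $\Sigma$ has genus zero, and (F4) gives (B).

\emph{Case 2: each disk in $H$ eventually contains no entire rescaled hole.} Then the curves $\widetilde M_i\cap H$ cut a generic large disk along arcs into topological disks. The part of $\widetilde M_i$ over the large disk is a disjoint union of doubles of such disks along boundary arcs, so it has genus zero. Moreover $\Sigma\cap H$ has no closed component. By (F4), $\Sigma$ is a cylinder with axis in $H$. Since $\nu_z\geq0$ in $\{z>0\}$, the region $K$ is the solid cylinder.

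Let $q^\pm\in H\setminus K$ lie on opposite sides of $K$. For large $i$ the points $q_i^\pm=p+\sqrt{T_s-t_i}\,q^\pm$ lie in holes. Suppose that for infinitely many $i$ they lie in the same hole, say $D_0(t_i)$. Then $p\in\overline{S}_0$. As $p$ lies in a mirror, there are two possibilities.

Suppose $p\neq0$ lies on a boundary ray of $S_0$. This ray meets no hole, so its rescalings converge to a line through the origin in $K$, which must be the axis. Then $q_i^\pm$ lie on opposite sides of the line containing the ray. But $S_0$ lies on one side of that line, a contradiction.

Otherwise $p$ lies on the closed ray $\theta=0$. By \eqref{arcs} and Proposition \ref{family}(i), we can join $q_i^+$ to $q_i^-$ in $\overline{D}_0(t_i)$ by two circular arcs and a segment of this ray. The arcs have length at most $\frac\pi2|q_i^\pm-p|$, and the segment has length at most $|q_i^+-q_i^-|$. So the rescaled paths cross the axis of $K$ within a fixed compact set. For large $i$ that part of the axis is interior to the rescaled solid, again a contradiction. This proves (C).
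\end{proof}

\begin{thm}\label{critical}
For some $s\in[s_0,10h]$, the flow $M_s(t)$ has a blowup of type (A).
\end{thm}

\begin{proof}
Suppose not. Then $[s_0,10h]=I_B\cup I_C$, where $I_B$ and $I_C$ consist of the parameters admitting a blowup of type (B) and (C) respectively. By Lemma \ref{large}, $10h\notin I_B$. We will show that $I_B$ and $I_C$ are open and disjoint and that $s_0\in I_B$. This contradicts the connectedness of the interval.

Call $s$ \emph{trapped} if at some time there is a torus as in ($*$) whose inner circle lies in $S_0$ and encloses $D_0$. This is an open condition, and $\mathcal{T}_0$ shows that $s_0$ is trapped. Every $s\in I_B$ is trapped: place an Angenent torus around the vertical cylinder and scale back. If $s$ is trapped, then by ($*$) and symmetry the holes remain in disjoint compact disks, so $s\notin I_C$. Thus $I_B$ is exactly the set of trapped parameters. It is open, contains $s_0$, and is disjoint from $I_C$.

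Now let $s\in I_C$. Choose an Angenent torus outside the solid cylinder $K$, with center $0$ and the same axis as $K$. Its inner circle meets $H$ in two points $q^\pm$ on opposite sides of $K$. Choose also a closed ball outside $K$, centered in $H$ and so large that it outlives the torus under the flow.

Fix $i$ large and scale back. The torus and the ball are then disjoint from $K_s(t_i)$, the center of the ball lies in a hole, and the points $q_i^\pm$ lie in different holes. The same is true of $K_{s'}(t_i)$ for all $s'$ near $s$. As the torus shrinks, the two points stay in their respective holes and converge to its center. Distinct holes have disjoint closures while the flow is smooth, so $T_{s'}$ is at most the time at which the torus disappears. The ball survives beyond that time. Hence each hole contains a fixed disk from time $t_i$ until $T_{s'}$, and $s'\notin I_B$. So $I_C$ is open.
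\end{proof}

Let $\Sigma_g$ be a blowup of type (A). Then $\lambda(\Sigma_g)<2$, and $\Sigma_g$ is $\PP$-invariant because $p=0$. This proves Theorem \ref{main}(b) and the first half of (a).

\section{Genus and ends of $\Sigma_g$}\label{ends}

In this section we prove Theorem \ref{main}(c), and all of (e) except the convergence of the links.

The $n$ curves of $\Sigma_g\cap H$ bound open disks $D_j\subset S_j$, the limits of the rescaled holes. No point of $M_s(t)$ lies over a hole, so
\begin{equation}\label{misses}
\Sigma_g\cap(D_j\times\R)=\emptyset .
\end{equation}
Put $\Omega=H\setminus\bigcup_j\overline{D}_j$ and $\Sigma_g^+=\Sigma_g\cap\{z>0\}$.

\begin{prop}\label{graph}
The surface $\Sigma_g^+$ is the graph of a smooth function $u_g:\Omega\to(0,\infty)$. As $t\to0^-$, the functions
\[
U_g(x,t)=\sqrt{-t}\,u_g(x/\sqrt{-t})
\]
converge smoothly on compact subsets of $H\setminus\{0\}$ to a positive function $U_g(\cdot,0)$, homogeneous of degree one. Consequently $\Sigma_g$ has genus $g$ and two asymptotically conical graphical ends.
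\end{prop}

\begin{proof}
Since $\Sigma_g$ is connected, symmetric about $H$ and transverse to $H$, its upper half $\Sigma_g^+$ is connected. There $\nu_z\geq0$. If $\nu_z$ vanished identically, then $\Sigma_g=(\Sigma_g\cap H)\times\R$ would be disconnected. So $\nu_z>0$ by \eqref{killing} and the strong maximum principle. As $\nu$ is the outer normal of $K$, it follows that $\Sigma_g^+$ is the graph of a function $u_g$ on a nonempty open set $\Omega'\subset\Omega$.

The boundary of the flow $\sqrt{-t}\,\Sigma_g^+$ shrinks to the origin as $t\to0$. So Lemma \ref{local} applies at $(q,0)$ for every $q\in\mathbb{S}^2$, with $Y$ vertical and with $w=\nu_z$ or $w=z$. Cover $\mathbb{S}^2$ by finitely many of the resulting neighborhoods, and take $t=-|X|^{-2}$. For $X\in\Sigma_g^+$ with $|X|$ large we obtain
\begin{equation}\label{decay}
\nu_z\geq c,\qquad z\geq c|X|,\qquad|\nabla^mA|\leq C_m|X|^{-1-m},
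\end{equation}
where $c>0$ and the constants may depend on $g$.

In particular $|Du_g|\leq1/c$ wherever $u_g$ is large. So $u_g$ is bounded on any bounded half-open segment in $\Omega'$. If the missing endpoint lies in $\Omega$, then a point of $\Sigma_g^+$ lies over it, and the endpoint belongs to $\Omega'$. Since $\Omega$ is connected, $\Omega'=\Omega$. Thus $\Sigma_g$ is the double of a plane with $n$ disks removed. It has genus $n-1=g$ and two ends.

By \eqref{decay}, on compact subsets of $H\setminus\{0\}$ and for $t$ near $0$, the function $U_g$ has a positive lower bound and is bounded with all its spatial derivatives. It solves the graphical mean curvature flow equation, so its time derivatives are bounded too. Hence it converges smoothly as $t\to0$. The limit is homogeneous by the definition of $U_g$.
\end{proof}

\section{Limit of $\Sigma_g$}\label{limit}

In this section we prove the remaining parts of Theorem \ref{main}, beginning with (d) and the second half of (a).

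\begin{prop}\label{double}
As $g\to\infty$ we have $\Sigma_g\to2H$ as varifolds, and $\lambda(\Sigma_g)\to2$.
\end{prop}

\begin{proof}
The entropy bound gives uniform area ratio bounds. So any subsequence has a further subsequence converging to a weak shrinker $V$ with $F(V)=\lim F(\Sigma_g)\in[1,2]$. The limit is invariant under reflection in $H$ and under all rotations about the $z$-axis.

Suppose that $\Theta(V,\cdot)<2$ everywhere. By Lemma \ref{weak} and Allard's theorem, $V$ is a connected smooth surface and the convergence is smooth with multiplicity one. By symmetry $V$ contains a point $q\in H$. The tangent plane there is not $H$, for otherwise $\Sigma_g$ would be a single symmetric graph over $H$ near $q$, and would contain an open piece of $H$. So the tangent plane is vertical. By rotational invariance $q\neq0$, and $V$ crosses $H$ transversally along $C_{|q|}$. Then for large $g$ some component of $\Sigma_g\cap H$ winds around the origin. This is impossible, because $D_j\subset S_j$.

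Hence $\Theta(V,p)\geq2$ for some $p$. By Lemma \ref{weak}(i), $F(V)=2$ and $V$ is a stationary cone. Its link is a rotationally invariant finite geodesic network, and so is supported on the equator. Thus $V=2H$, and $\lambda(\Sigma_g)=F(\Sigma_g)\to2$.
\end{proof}

Next we prove (f). As in \cite{K}, it is the instability of the plane that keeps the necks away from zero and infinity.

\begin{prop}\label{circle}
Every sequence $g\to\infty$ has a subsequence and a radius $0<r<\infty$ such that $\Sigma_g\cap H\to C_r$ in the Hausdorff sense and $u_g\to0$ smoothly on compact subsets of $H\setminus C_r$.
\end{prop}

\begin{proof}
Pass to a subsequence along which the minimum and maximum of $|x|$ on $\partial D_0$ converge to limits $r\leq r'$ in $[0,\infty]$.

Suppose $r<r'$, and choose $\rho$ and $\delta>0$ with $r<\rho-\delta<\rho+\delta<r'$. For large $g$, each $D_j$ contains an arc crossing the annulus $\rho-\delta\leq|x|\leq\rho+\delta$, and each $\partial D_j$ contains a point $x_j\in C_\rho$. Let $B\subset\R^3$ be a ball of radius $\delta$ centered on $C_\rho$. By \eqref{misses}, each component of $\Sigma_g\cap B$ projects between two consecutive arcs, and so contains at most two of the points $x_j$. The number of $x_j$ within distance $\delta/2$ of the center of $B$ tends to infinity with $g$. Since $|\mathbf{H}|\leq|X|/2$, the monotonicity formula for area gives each component through such a point an area bounded below independently of $g$. This contradicts the area bound in $B$. So $r=r'$.

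Set $C_0=\{0\}$ and $C_\infty=\emptyset$. By symmetry and Proposition \ref{double}, $\Sigma_g^+\to H$ with multiplicity one. The boundary of $\Sigma_g^+$ eventually avoids every compact set disjoint from $C_r$. By Allard's theorem, $u_g\to0$ smoothly on compact subsets of $H\setminus C_r$.

It remains to exclude $r=0$ and $r=\infty$. In either case, any $\phi\in C_c^\infty(\R^3\setminus\{0\})$ vanishes near $\partial\Sigma_g^+$ for large $g$. On a self-shrinker we have
\[
\operatorname{div}\big(e^{-|X|^2/4}\nabla z\big)=-\tfrac12ze^{-|X|^2/4}.
\]
Multiply by $\phi^2/z$, integrate by parts on $\Sigma_g^+$, and use $\langle\nabla(\phi^2/z),\nabla z\rangle\leq|\nabla\phi|^2$. Letting $g\to\infty$ gives
\[
\frac12\int_H\phi^2e^{-|x|^2/4}\leq\int_H|\nabla\phi|^2e^{-|x|^2/4}.
\]
Now let $\phi\to1$, using a logarithmic cutoff at the origin and a linear cutoff at infinity. The right side tends to $0$ and the left side to $2\pi$, a contradiction.
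\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{main}]
Only the convergence of the links remains, and it suffices to prove it along a subsequence as in Proposition \ref{circle}. Fix $\ell>2$, and consider the closed balls of radius $\ell$ centered at the points $(x,\ell+1/\ell)$ with $x\in C_{r+1}$. Their union is compact and disjoint from $H$. By Proposition \ref{double} and the monotonicity formula for area, it is disjoint from $\Sigma_g$ for large $g$. Since $u_g\to0$ on $C_{r+1}$, each ball lies above the corresponding point $(x,u_g(x))$. Comparing the flow $\sqrt{-t}\,\Sigma_g$ with the shrinking balls for $-1\leq t<0$ gives
\[
0<U_g(x,0)\leq\frac1\ell+\ell-\sqrt{\ell^2-4}\leq\frac5\ell\qquad\text{for }x\in C_{r+1}.
\]
As $\ell$ is arbitrary, $U_g(\cdot,0)\to0$ uniformly on $C_{r+1}$. By homogeneity, the links of the two cones $z=\pm U_g(x,0)$ are graphs over the equator that converge to it uniformly.
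\end{proof}

\end{document}
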